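# Quantum torus methods for automorphisms of Kauffman bracket skein algebras

Claude

*Autonomous unpublished manuscript*

## Summary

We determine the automorphisms of the Kauffman bracket skein algebra of a hyperbolic surface of finite type, other than the thrice-punctured sphere. If the surface is closed, or if $q$ is not a root of unity, every automorphism is induced by a homeomorphism up to signs. In the remaining cases the same holds for automorphisms preserving the peripheral subalgebra. When $q$ is not a root of unity we also show that every injective endomorphism is an automorphism. The main tool is an embedding into a localized quantum torus, which recovers the space of measured laminations from the ring structure.

## 1. Introduction

This paper asks whether a skein algebra has any symmetries besides the topological ones. Section 1.1 gives the background, Section 1.2 describes the method, and Section 1.3 states the results.

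Throughout, $\mathfrak S=\mathfrak S_{g,p}$ is a connected oriented surface of genus $g$ with $p$ punctures, and $m:=3g-3+p\ge1$. Algebras and homomorphisms are over $\mathbb C$.

### 1.1 Kauffman bracket skein algebras

**History.** The skein algebra $\mathscr S_q$ of Przytycki and Turaev quantizes the $SL_2\mathbb C$-character variety $X$ of $\mathfrak S$, with $\mathscr S_{-1}\cong\mathbb C[X]$ [Tu, Bu, PS1, PS2]. Marché and Simon [MS] proved that for closed $\mathfrak S$ the automorphisms of $X$ come from homeomorphisms and from $H^1(\mathfrak S;\mathbb Z/2)$. They recognize measured laminations among the valuations of $\mathbb C[X]$, using the fact that a valuation gives an action of $\pi_1\mathfrak S$ on a tree.

For general $q$ there is no representation from which to build a tree, and to our knowledge the automorphism group of $\mathscr S_q$ has remained undetermined. With punctures, the commutative case is not even a guide. For example $\mathscr S_{-1}(\mathfrak S_{1,1})=\mathbb C[x,y,z]$ has an infinite-dimensional automorphism group.

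**Skein algebras of finite type surfaces.** For $q\in\mathbb C^\times$, the algebra $\mathscr S=\mathscr S_q$ is spanned by framed links in $\mathfrak S\times(-1,1)$. The relations are $T=qT_++q^{-1}T_-$ at a crossing and $\bigcirc=-q^2-q^{-2}$, and the product is stacking.

A *loop* is an isotopy class of noncontractible simple closed curves, and a *curve* is a nonperipheral loop. A *multicurve* is a disjoint union of curves, possibly empty. The peripheral loops generate a central polynomial ring $B=\mathbb C[\delta_1,\dots,\delta_p]$, and the multicurves form a basis of $\mathscr S$ over $B$. We put $K=\operatorname{Frac}B$ and $\mathscr S_K=K\otimes_B\mathscr S$.

A homeomorphism induces an isomorphism $\mathscr S_q\to\mathscr S_{q^{\pm1}}$, the exponent recording whether it preserves orientation. A class $\sigma\in H^1(\mathfrak S;\mathbb Z/2)$ acts on $\mathscr S_q$ by $T\mapsto(-1)^{\sigma(T)}T$.

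We call a homomorphism $\varphi:\mathscr S_q\to\mathscr S_{q'}$ *geometric* if there is a homeomorphism $h$ with $\varphi(\gamma)=\pm h(\gamma)$ for every loop $\gamma$. A geometric homomorphism is bijective.

### 1.2 Quantum torus methods

Paprocki's dissertation [Pa], based on joint work with Lê, studies skein algebras in two ways. One embeds the algebra in a quantum torus. The other filters it by intersection numbers and passes to leading terms. Here we use the first method to show that the filtrations of the second are intrinsic.

A valuation on a division ring is invariant under conjugation. In a quantum torus at a generic parameter, conjugation separates monomials, so a valuation is determined by its values on the generators. This principle is familiar for quantum tori; compare [BG]. We apply it by constructing a localized quantum torus inside the completion of $\mathscr S$ at any positive valuation. The torus is a version of the one of Detcherry and Santharoubane [DS]. What we need is that it does not depend on the valuation.

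The overall route, from valuations to laminations to the curve complex, is that of [MS]. So is the use of trees in Section 6.3.

### 1.3 Original results

**Theorem 1** (See Theorem 7.1). *Let $q,q'\in\mathbb C^\times$. Every isomorphism $\varphi:\mathscr S_q\to\mathscr S_{q'}$ with $\varphi(B)=B$ is geometric. The condition $\varphi(B)=B$ is automatic if $\mathfrak S$ is closed or $q$ is not a root of unity.*

Let $\mathrm{Mod}(\mathfrak S)$ be the group of orientation-preserving mapping classes, which may permute the punctures. Let $\overline{\mathrm{Mod}}(\mathfrak S)$ be its quotient by the hyperelliptic involution for $\mathfrak S_{1,1}$ and $\mathfrak S_{2,0}$, and $\mathrm{Mod}(\mathfrak S)$ itself otherwise.

**Theorem 2** (See Section 7.4). *Suppose that $q$ is not a root of unity, or that $\mathfrak S$ is closed and $q^4\ne1$. Then*
$$\operatorname{Aut}(\mathscr S_q)=H^1(\mathfrak S;\mathbb Z/2)\rtimes\overline{\mathrm{Mod}}(\mathfrak S).$$
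*The same group is the automorphism group of the skein algebra over $\mathbb Z[q^{\pm1}]$.*

The next result is an analogue of Dixmier's problem for the Weyl algebra. For simple quantum tori the corresponding statement is due to Richard [Ri].

**Theorem 3** (See Theorem 7.1). *If $q$ is not a root of unity, every injective endomorphism of $\mathscr S_q$ is an automorphism.*

Our proof of Theorem 1 covers the commutative parameters $q=\pm1$, but we claim no novelty there. At $q=-1$ the condition $\varphi(B)=B$ cannot be dropped, as $\mathfrak S_{1,1}$ shows. We do not know whether it can be dropped at roots of unity of higher order.

### 1.4 Outline

Sections 2–4 collect the topology, algebra and skein theory we need. Section 5 constructs the embedding. Section 6 identifies valuations with measured laminations. Section 7 proves the three theorems.

## 2. Topology

The facts in this section are known. General references are [FLP, PH, FM]. We write $i(\cdot,\cdot)$ for geometric intersection number.

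### 2.1 Dehn–Thurston coordinates

Let $P=\{\alpha_1,\dots,\alpha_m\}$ be a pants decomposition, and put $n(\mu)=(i(\mu,\alpha_j))_j$ for a multicurve $\mu$. Let $L\supset2\mathbb Z^m$ be the lattice of vectors whose sum over the three ends of each pair of pants is even, punctures counting as zero.

If $n_j(\mu)>0$, let $t_j\mu$ be obtained by cutting $\mu$ along $\alpha_j$ and regluing with a shift of one strand.

The vector $n(\mu)$ ranges over $L\cap\mathbb N^m$. Every multicurve with given $n$ arises uniquely from a standard one $\mu_n$ by:

- applying an integer power of $t_j$ for each $j$ with $n_j>0$;
- adding parallel copies of $\alpha_j$ for each $j$ with $n_j=0$.

The resulting $2m$ coordinates are bounded by a constant times hyperbolic length.

Removing $\alpha_j$ from $P$ creates a one-holed torus or a four-holed sphere. It contains a *dual curve* $\beta_j$, with $n(\beta_j)=e_j$ or $2e_j$ respectively. In the second case $e_j\notin L$.

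### 2.2 Measured laminations

Let $\mathcal{ML}$ be the space of compactly supported measured laminations. We call $\lambda$ *filling* if $i(\lambda,\gamma)>0$ for all curves $\gamma$.

- **(L1)** The map $\lambda\mapsto(i(\lambda,\gamma))_\gamma$ identifies $\mathcal{ML}$ with a closed cone in the space of functions on curves. This cone is homeomorphic to $\mathbb R^{2m}$, compatibly with scaling.
- **(L2)** Multiples of curves are dense. So are multiples of pants decompositions, and so are filling laminations.
- **(L3)** The pairing $i$ extends continuously to $\mathcal{ML}\times\mathcal{ML}$, and $i(\lambda,\lambda)=0$. If $i(\lambda,\lambda')=0$, then $\lambda+\lambda'\in\mathcal{ML}$.
- **(L4)** Every vector in $\mathbb R_{>0}^m$ occurs as $(i(\lambda,\alpha_j))_j$.

**Theorem 2.1** (Skora [Sk]). *A nontrivial minimal action of $\pi_1\mathfrak S$ on an $\mathbb R$-tree, with cyclic arc stabilizers and elliptic peripheral elements, has translation length function $i(\lambda,\cdot)$ for some $\lambda\in\mathcal{ML}$.*

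### 2.3 Maps of curves

**Theorem 2.2.** *Let $\alpha\mapsto\alpha'$ be an injective self-map of the set of curves. If $m\ge2$, assume that it preserves the relations $i=0$ and $i=1$. If $m=1$, assume that it preserves pairs with the least positive intersection number. Then it is induced by a homeomorphism.*

*Proof.* For $m\ge2$, Shackleton [Sh] proved that an injective simplicial self-map of the curve complex is induced by a homeomorphism, provided that for $\mathfrak S_{1,2}$ it preserves separating type.

On $\mathfrak S_{1,2}$, a curve is nonseparating exactly when some curve meets it once. It is separating exactly when its complement contains two curves meeting once. So the proviso holds.

For $m=1$ we have an injective simplicial self-map of the Farey graph. Every edge lies in exactly two triangles, so the map is an automorphism. It is therefore induced by a homeomorphism. ∎

## 3. Algebra

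Our sign convention for valuations is that of degrees. A *valuation* on a domain is a real-valued function $v$ on nonzero elements such that
$$v(xy)=v(x)+v(y),\qquad v(x+y)\le\max(v(x),v(y)),\qquad v(\mathbb C^\times)=0.$$
We put $v(0)=-\infty$.

A domain of finite Gelfand–Kirillov dimension is an Ore domain [KL]. A valuation on it extends to its division ring and to the completion of that ring. Completion does not change the value group.

**Lemma 3.1.** *Let $x$ lie in a complete valued division ring, with $v(x)>0$. There is a unique $z$ with $z+z^{-1}=x$ and $v(z)>0$. It satisfies $v(z)=v(x)$ and is the limit of the sequence $z_0=x$, $z_{r+1}=x-z_r^{-1}$.*

*Proof.* Every such $z$ has $v(z)=v(x)$. On the set of elements of this value, $z\mapsto x-z^{-1}$ is a contraction, since $v(z^{-1}-y^{-1})=v(z-y)-2v(x)$. ∎

**Lemma 3.2.** *Let $y_1,\dots,y_r$ lie in a valued division ring. Suppose they are joint eigenvectors for a family of inner automorphisms, with distinct systems of complex eigenvalues. Then $v(\sum y_j)=\max v(y_j)$.*

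*Proof.* Each $y_j$ is a complex linear combination of conjugates of the sum, and conjugation preserves $v$. ∎

## 4. Kauffman bracket skein algebras

In this section $q\in\mathbb C^\times$ is arbitrary.

### 4.1 Product formulas

Suppose $n_j=n_j(\mu)>0$. Only two resolutions of $\alpha_j\mu$ have no strand turning back at $\alpha_j$. With a suitable direction for $t_j$, this gives
$$\alpha_j\mu\equiv q^{n_j}t_j\mu+q^{-n_j}t_j^{-1}\mu,\qquad \mu\alpha_j\equiv q^{-n_j}t_j\mu+q^{n_j}t_j^{-1}\mu. \tag{4.1}$$
The congruences are modulo multicurves $\nu$ with $n(\nu)<n(\mu)$ in the componentwise order.

Next let $\alpha,\beta$ meet $e$ times in an essential subsurface $Y$. Either $e=1$ and $Y$ is a one-holed torus, or $e=2$ and $Y$ is a four-holed sphere. Then [BP]
$$\alpha\beta=q^e\gamma_++q^{-e}\gamma_-+c,\qquad \beta\alpha=q^{-e}\gamma_++q^e\gamma_-+c. \tag{4.2}$$
Here $\gamma_\pm$ are the two curves in $Y$ meeting each of $\alpha,\beta$ exactly $e$ times. If $e=1$, then $c=0$. If $e=2$, then $c=\partial_1\partial_2+\partial_3\partial_4$, where $\gamma_\pm$ separate the boundary loops $\partial_1,\partial_2$ from $\partial_3,\partial_4$.

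When $Y=\mathfrak S$, the coefficient of the empty multicurve in $\gamma_+\gamma_-$ is
$$\delta_1-q^2-q^{-2}\quad(e=1),\qquad \delta_1\delta_2\delta_3\delta_4+\sum_j\delta_j^2-(q^2+q^{-2})^2\quad(e=2). \tag{4.3}$$

### 4.2 Filtrations

For $\lambda\in\mathcal{ML}$ and $x\in\mathscr S_K$, let $v_\lambda(x)$ be the maximum of $i(\lambda,\mu)$ over the multicurves $\mu$ occurring in $x$. It is continuous in $\lambda$.

**Proposition 4.1.** *Each $v_\lambda$ is a valuation.*

*Proof.* Suppose first that $\lambda$ is a pants decomposition. The claim is then the known theorem that filtering by total intersection number with $\lambda$ gives an associated graded algebra without zero divisors [PS2]. See [BKL, FKL2] for its further degeneration to a monomial subalgebra of a quantum torus. The identity $v_\lambda(xy)=v_\lambda(x)+v_\lambda(y)$ passes to all $\lambda$ by (L2). ∎

Thus $\mathscr S^\lambda:=\{x\in\mathscr S:v_\lambda(x)\le0\}$ is a subalgebra. It is spanned over $B$ by the multicurves disjoint from $\lambda$.

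**Lemma 4.2.** *Write $\dim$ for Gelfand–Kirillov dimension over $\mathbb C$, and put $D=p+2m$.*

*(a) For $r\ge0$ distinct disjoint curves $\alpha_1,\dots,\alpha_r$, we have $\dim\bigcap_{j\le r}\mathscr S^{\alpha_j}=D-r$. In particular $\dim\mathscr S=D$.*

*(b) If $\lambda\ne0$ is not a multiple of a curve, then $\dim\mathscr S^\lambda\le D-2$.*

*(c) If $m\ge2$ and $i(\alpha,\beta)>0$, then $\dim(\mathscr S^\alpha\cap\mathscr S^\beta)\le D-3$.*

*Proof.* Replace the punctures by geodesic boundary components of a hyperbolic metric. Total geodesic length defines an algebra filtration. So the dimension of each subalgebra above is at most $p$ plus the number of Dehn–Thurston coordinates not forced to vanish.

In (a), extend the given curves to a pants decomposition. Then $r$ coordinates vanish, which gives the upper bound. For the lower bound, take the ordered monomials in the $\delta_j$, all the $\alpha_j$, and $\beta_{r+1},\dots,\beta_m$. Let $\lambda=\sum w_j\alpha_j$ with rationally independent positive weights. Then $v_\lambda$ vanishes on $B[\alpha_1,\dots,\alpha_m]\setminus0$ and separates the monomials in the $\beta_j$. So the ordered monomials are linearly independent.

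If $\lambda$ is supported on a multicurve, (b) follows from (a). Otherwise a component of $\lambda$ fills a subsurface $W$ which is neither an annulus nor a pair of pants. In (c), the curves $\alpha,\beta$ fill such a $W$. In both cases the multicurves in question can be moved off $W$.

Choose $P$ containing the nonperipheral boundary curves of $W$ and a curve inside $W$. Both coordinates of the inner curve vanish. If $W\ne\mathfrak S$, so does one coordinate of a boundary curve. If $W=\mathfrak S$, all $2m$ coordinates vanish. ∎

## 5. Skein algebra embedding

Throughout this section $q$ is not a root of unity and $P$ is fixed. Let $A=K[\alpha_1,\dots,\alpha_m]$. We embed $A$ in the rational function field $K(Q)=K(Q_1,\dots,Q_m)$ by $\alpha_j=Q_j+Q_j^{-1}$.

### 5.1 Diagonalizing the pants curves

Put $M=K(Q)\otimes_A\mathscr S_K$. This is a $K(Q)$-vector space and a right $\mathscr S_K$-module.

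**Lemma 5.1.** *There is a decomposition into lines $M=\bigoplus_{k\in L}M_k$, where right multiplication by $\alpha_j$ acts on $M_k$ as*
$$q^{2k_j}Q_j+q^{-2k_j}Q_j^{-1}.$$
*For a multicurve $\mu$, the $k$-component of $1\otimes\mu$ vanishes unless $|k_j|\le n_j(\mu)$ for all $j$ and $k\equiv n(\mu)\pmod 2$. It is nonzero if $|k_j|=n_j(\mu)$ for all $j$.*

*Proof.* Filter the $A$-bimodule $\mathscr S_K$ by $n$. By Section 2.1, the piece of degree $n$ is free of rank one over
$$K[\alpha_j:n_j=0][s_j^{\pm1}:n_j>0],\qquad s_j=q^{n_j}t_j.$$
By (4.1), for $n_j>0$ the left action of $\alpha_j$ is $s_j+s_j^{-1}$ and the right action is $q^{-2n_j}s_j+q^{2n_j}s_j^{-1}$.

After the flat extension to $K(Q)$, this piece splits into lines on which $s_j=Q_j^{\pm1}$. Every multicurve of degree $n$ has nonzero image in each line. The right actions have the stated eigenvalues, once for each $k$ with $|k_j|=n_j$.

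These joint eigenvalues are distinct for distinct $k\in L$, so the filtration splits. The parity condition holds because $n\bmod2$ is a grading of the bimodule. ∎

### 5.2 The quantum torus inside a completion

**Proposition 5.2.** *There is a ring $\mathbb T=\bigoplus_{k\in L}K(Q)E_k$ containing $\mathscr S_K$, with $E_0=1$ and*
$$E_kQ_j=q^{2k_j}Q_jE_k,\qquad E_kE_l\in K(Q)^\times E_{k+l}, \tag{5.1}$$
*which has the following property.*

*Let $\iota:\mathscr S_K\to\mathbb D$ be an embedding in a complete valued division ring. Suppose $v\circ\iota\ge0$ on $\mathscr S\setminus0$, and $v(\iota\alpha_j)>0$ for all $j$. Then $\iota$ extends to an embedding of $\mathbb T$ with $v(Q_j)=v(\alpha_j)$. Its image lies in the closure of the division ring generated by $\iota(\mathscr S)$.*

*Proof.* For $l\in L$ write $|l|=(|l_j|)_j$, and let $\epsilon_l$ be the $l$-component of $1\otimes\mu_{|l|}$. It spans $M_l$. Define $c_{k,l}\in K(Q)$ by requiring the $(k+l)$-component of $\epsilon_k\mu_{|l|}$ to be $c_{k,l}\epsilon_{k+l}$. These functions do not involve $\iota$.

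*The relations.* Fix $\iota$. Lemma 3.1 gives elements $Q_j$ in the closure of the field generated by $\iota(A)$. So $\iota$ extends to a $K(Q)$-linear map $M\to\mathbb D$, given by $f\otimes x\mapsto f\,\iota(x)$. Put $E_k=\iota(\epsilon_k)$.

If $E_k\ne0$, then $E_kQ_jE_k^{-1}$ and $q^{2k_j}Q_j$ both have positive value and both solve $z+z^{-1}=E_k\alpha_jE_k^{-1}$. They are equal by Lemma 3.1. This proves the first relation in (5.1).

The spaces $\iota(M_k)$ therefore lie in distinct joint eigenspaces for conjugation by the $Q_j$. Taking the $(k+l)$-component of $E_k\,\iota(\mu_{|l|})$ gives
$$E_kE_l=c_{k,l}E_{k+l}. \tag{5.2}$$

*Nonvanishing.* By (5.2), the set $L'=\{k:E_k\ne0\}$ is closed under addition. We claim that it contains $\pm n(\beta_j)$.

The element $x=\alpha_j\beta_j-\beta_j\alpha_j$ has exactly two nonzero components in $M$, with indices $\pm n(\beta_j)$. In particular $\iota(x)\neq0$. If the claim failed, $y=\iota(x)$ would lie in a single $\iota(M_k)$ with $k_j\neq0$. Then
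$$\alpha_jy=(Q_j+Q_j^{-1})y,\qquad y\alpha_j=(q^{2k_j}Q_j+q^{-2k_j}Q_j^{-1})y.$$
Since $q^{4k_j}\neq1$, we can solve for $Q_j^{-1}y$ and conclude that it lies in $\iota(\mathscr S)$. By repetition, $Q_j^{-r}y\in\iota(\mathscr S)$ for all $r\ge0$. This contradicts $v\circ\iota\ge0$.

Thus $L'\supset2\mathbb Z^m$. For each $n\in L\cap\mathbb N^m$ we have $\iota(\mu_n)\ne0$, so $L'$ meets $n+2\mathbb Z^m$ by Lemma 5.1. Hence $L'=L$.

It follows that $M\to\mathbb D$ is injective and that every $c_{k,l}$ is nonzero. The image is a subring whose multiplication does not depend on $\iota$. We call it $\mathbb T$. At least one $\iota$ exists, namely the completion at $v_\lambda$ for a filling $\lambda$. ∎

### 5.3 Monomial valuations

Choose a basis $k^1,\dots,k^m$ of $L$, and put $Y_j=E_{k^j}$ and $Y^r=Y_1^{r_1}\cdots Y_m^{r_m}$. For $c=(a,b)$ in $\Omega:=\mathbb R_{>0}^m\times\mathbb R^m$, define
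$$w_c\Big(\sum_r f_rY^r\Big)=\max_r\big(\deg_af_r+b\cdot r\big).$$
Here $\deg_a$ is the weighted degree on $K(Q)$ in which $Q_j$ has weight $a_j$. For a fixed nonzero element, $w_c$ is continuous and piecewise linear in $c$.

**Lemma 5.3.** *(a) Let $v$ be a valuation on $\mathscr S_K$ which is zero on $K^\times$, nonnegative on $\mathscr S\setminus0$, and positive on each $\alpha_j$. Then $v$ is the restriction of some $w_c$.*

*(b) Every $w_c$ is a valuation, and its restriction to $\mathscr S_K$ determines $c$.*

*Proof.* (a) Extend $v$ to $\mathbb T$ by Proposition 5.2. Apply Lemma 3.2 twice. Conjugation by the $Q_j$ separates the terms $f_rY^r$, and conjugation by the $Y_j$ separates the monomials in $Q$. So $v=w_c$, with $a_j=v(Q_j)$ and $b_j=v(Y_j)$.

(b) By (L4) and the proof of (a), for each $a$ there is some $b$ such that $w_{(a,b)}$ is a valuation on $\mathbb T$. Changing $b$ preserves additivity on products of terms $fY^r$. Additivity in general follows by taking, in each factor, the term of maximal value with lexicographically largest $r$.

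Finally, every element of $\mathbb T$ is a $K(Q)$-linear combination of elements of $\mathscr S$. Each $Q_j$ is the limit of the fixed sequence of rational functions of $\alpha_j$ in Lemma 3.1. So $w_c$ is determined by its restriction. ∎

## 6. Valuations and measured laminations

In Sections 6.1 and 6.2, $q$ is not a root of unity. Section 6.3 treats roots of unity by means of the Chebyshev homomorphism.

### 6.1 A chart for measured laminations

Let $U=\{\lambda:i(\lambda,\alpha_j)>0\text{ for all }j\}$. Lemma 5.3 defines a map $\kappa:U\to\Omega$ by $v_\lambda=w_{\kappa(\lambda)}$.

**Theorem 6.1.** *The map $\kappa$ is a homeomorphism. Hence every valuation as in Lemma 5.3(a) equals $v_\lambda$ for some $\lambda$.*

*Proof.* The map is injective by (L1).

To prove continuity, let $\lambda_n\to\lambda$ in $U$. The $a$-coordinates of $\kappa(\lambda_n)$ converge. For $k=\pm k^j$ we have
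$$v_{\lambda_n}(E_k)\le i(\lambda_n,\mu_{|k|}),\qquad v_{\lambda_n}(E_k)+v_{\lambda_n}(E_{-k})=v_{\lambda_n}(c_{k,-k}).$$
So the $b$-coordinates are bounded. Any limit point $c$ of $\kappa(\lambda_n)$ satisfies $w_c=v_\lambda$ on $\mathscr S_K$, and therefore equals $\kappa(\lambda)$.

By invariance of domain, $\kappa$ is an open embedding. Its image is also closed in $\Omega$. Indeed, if $\kappa(\lambda_n)\to c\in\Omega$, then $v_{\lambda_n}\to w_c$ pointwise. By (L1), $\lambda_n$ converges to some $\lambda\in U$ with $v_\lambda=w_c$. Since $\Omega$ is connected, $\kappa$ is onto. ∎

### 6.2 Leading terms

Call $\lambda$ *generic* if the value group of $v_\lambda$ has rank at least $2m$. This notion does not depend on $P$.

A generic $\lambda$ is filling. To see this, choose $x_1,\dots,x_{2m}\in\mathscr S$ with rationally independent values. If $i(\lambda,\gamma)=0$, then the ordered monomials in the $\delta_j$, $\gamma$ and the $x_j$ are linearly independent. This contradicts $\dim\mathscr S=D$. So $\lambda$ is generic exactly when $\lambda\in U$ and the coordinates of $c=\kappa(\lambda)$ are rationally independent.

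Let $\lambda$ be generic. Every nonzero $x$ in the completed division ring has a unique leading term in $K^\times Q^uY^r$. We call $e_\lambda(x)=(u,r)\in\mathbb Z^{2m}$ its *exponent*. Exponents are additive, and for nonzero $x\in\mathscr S$,
$$w_{c'}(x)=c'\cdot e_\lambda(x)\quad\text{for all }c'\text{ near }c. \tag{6.1}$$

Define $\langle x,y\rangle_\lambda\in K^\times$ by
$$v_\lambda\big(xy-\langle x,y\rangle_\lambda\,yx\big)<v_\lambda(xy).$$
This pairing is alternating and bimultiplicative, and depends only on exponents.

Since $q$ has infinite order, there is a group homomorphism $\ell:K^\times\to\mathbb Q$ with $\ell(q)=1$. By (5.1), the skew form $\ell\langle\cdot,\cdot\rangle_\lambda$ on $\mathbb Z^{2m}$ has matrix
$$\begin{pmatrix}0&-G^{T}\\ G&*\end{pmatrix},\qquad G_{ij}=2k^i_j. \tag{6.2}$$
Its Pfaffian is nonzero and is independent of both $\lambda$ and $\ell$.

**Lemma 6.2.** *For curves $\alpha,\gamma$ and generic $\lambda$, we have $\langle\gamma,\alpha\rangle_\lambda=q^{2d}$ for an integer $d$. The maximum of $d$ over generic $\lambda$ is $i(\alpha,\gamma)$.*

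*Proof.* Choose $P$ with $\alpha=\alpha_1$. The leading term of $\alpha$ is $Q_1$. So $d=k_1$, where $k$ indexes the component of $\gamma$ of largest value. By Lemma 5.1, the largest $k_1$ among the nonzero components is $i(\alpha,\gamma)$. Such a component is leading when $b$, viewed as a linear form on $L$, is close to a large multiple of $k\mapsto k_1$. ∎

### 6.3 Roots of unity

**Theorem 6.3.** *Let $q\in\mathbb C^\times$ be arbitrary. Let $v$ be a valuation on $\mathscr S_K$ which is zero on $K^\times$ and positive outside $K$. Then there is $\lambda\in\mathcal{ML}$ with $v(\gamma)=i(\lambda,\gamma)$ for every curve $\gamma$.*

*Proof.* By Theorem 6.1 we may assume that $q$ is a root of unity. Put $N=\operatorname{ord}(q^4)$ and $\varepsilon=q^{N^2}$, so that $\varepsilon^4=1$. The Chebyshev homomorphism $\mathscr S_\varepsilon\to\mathscr S_q$ sends each loop $\gamma$ to the degree $N$ Chebyshev polynomial $T_N(\gamma)$ [BW, Pa]. Comparing terms with the most components shows that it is injective and that the preimage of $B$ is $B$.

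Let $R\subset\mathbb C[X]$ be the ring of invariants of $H^1(\mathfrak S;\mathbb Z/2)$. It is isomorphic to the corresponding invariant subring of $\mathscr S_\varepsilon$, by a map rescaling each crossingless diagram. See [Ba] for $\varepsilon=1$ and [Ma] for $\varepsilon=\pm\sqrt{-1}$. The punctured case follows from the closed one by attaching a one-holed torus at each puncture.

Pulling back $v$ gives a valuation $w$ on $R$. It is zero on nonzero elements of $R\cap B$ and positive outside $B$. For a curve $\gamma$ it satisfies $w(\operatorname{tr}^2\gamma)=2Nv(\gamma)$.

Extend $w$ to an algebraic closure $F$ of $\mathbb C(X)$. The generic point of $X$ is the character of a representation in $SL_2(F)$. So $\pi_1\mathfrak S$ acts on an $\mathbb R$-tree, and $x\in\pi_1\mathfrak S$ has translation length $2\max(0,w(\operatorname{tr}x))$ [MoS].

Peripheral elements are elliptic. If $x$ is nontrivial and nonperipheral, its geodesic length is nonconstant on the Teichmüller space of finite-area metrics. Then $\operatorname{tr}^2x\notin B$, so $x$ acts hyperbolically on the tree.

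An arc stabilizer thus consists of peripheral elements and the identity, and is therefore cyclic. Theorem 2.1, applied to the minimal subtree, shows that $2Nv$ is an intersection function on curves. ∎

## 7. Rigidity

### 7.1 Setting

Throughout this section $\varphi:\mathscr S_q\to\mathscr S_{q'}$ is a homomorphism satisfying one of two hypotheses.

- **(I)** $\varphi$ is bijective and $\varphi(B)=B$.
- **(E)** $\varphi$ is injective, and $q'=q$ is not a root of unity.

### 7.2 Formulation of the result

**Theorem 7.1.** *The map $\varphi$ is geometric. Put $q''=q'$ if the associated homeomorphism preserves orientation, and $q''=1/q'$ otherwise. Then $(q''/q)^4=1$, and $(q''/q)^2=1$ if $g\ge1$.*

### 7.3 Proof of theorem

We construct a map of $\mathcal{ML}$, show that it is onto, and deduce that $\varphi$ acts on curves.

#### The induced map on laminations

**Lemma 7.2.** *In case (E) we have $\varphi(B)\subset B$. For generic $\lambda$, the value group of $v_\lambda\circ\varphi$ has rank $2m$.*

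*Proof.* Let $\mathbb D$ be the completed division ring at a generic $\lambda$. The map $\varphi$ extends to an embedding $\mathscr S_K\to\mathbb D$. Each $\varphi(\alpha_j)$ is noncentral, so it has positive value.

Proposition 5.2 gives elements $\tilde Q_j,\tilde Y_j\in\mathbb D$ which satisfy (5.1) and commute with $\varphi(B)$. Their exponents have a Gram matrix of the shape (6.2), so they span $\mathbb Q^{2m}$. This proves the statement about rank.

The exponent of a nonzero $z\in\varphi(B)$ is orthogonal to all these exponents, so it is zero. Thus $v_\lambda(z)=0$. Since $\lambda$ is filling, $z\in B$. ∎

In both cases $\varphi$ now extends to $\mathscr S_K$, with $\varphi(K)\subset K$.

**Lemma 7.3.** *There is a continuous homogeneous map $\Phi:\mathcal{ML}\to\mathcal{ML}$ such that*
$$i(\Phi\lambda,\gamma)=v_\lambda(\varphi\gamma)\ \text{ for curves }\gamma,\qquad v_\lambda\circ\varphi\le v_{\Phi\lambda}. \tag{7.1}$$
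*In case (E) the inequality is an equality.*

*Proof.* The function $\gamma\mapsto v_\lambda(\varphi\gamma)$ depends continuously on $\lambda$. For filling $\lambda$ it lies in $\mathcal{ML}$, by Theorem 6.3 in case (I) and by Theorem 6.1 in case (E). By (L1) and (L2), it lies in $\mathcal{ML}$ for every $\lambda$.

The inequality follows by expanding in multicurves. In case (E), Theorem 6.1 gives equality for filling $\lambda$, and continuity gives it in general. ∎

**Proposition 7.4.** *The map $\Phi$ is surjective. In case (E), $\lambda$ is generic if and only if $\Phi\lambda$ is generic.*

*Proof. Case (I).* Let $\Psi$ be the map associated with $\varphi^{-1}$, and put $\Theta=\Phi\Psi$. By (7.1),
$$i(\lambda,\gamma)=v_\lambda(\varphi^{-1}\varphi\gamma)\le v_{\Psi\lambda}(\varphi\gamma)=i(\Theta\lambda,\gamma).$$
By continuity this holds with any lamination in place of $\gamma$. Taking $\gamma=\Theta\lambda$ gives $i(\lambda,\Theta\lambda)=0$.

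By (L3), $(1-s)\lambda+s\Theta\lambda$ is a nonzero lamination whenever $\lambda\ne0$ and $0\le s\le1$. So $\Theta$ induces a self-map of the sphere of projective laminations which is homotopic to the identity. Hence $\Theta$ is onto, and so is $\Phi$.

*Case (E).* If $\lambda$ is generic, so is $\Phi\lambda$, by Lemma 7.2. The converse holds because $v_{\Phi\lambda}=v_\lambda\circ\varphi$.

If $\Phi\lambda=0$, then $\varphi(\mathscr S)\subset\mathscr S^\lambda$, and Lemma 4.2 forces $\lambda=0$. Being homogeneous, $\Phi$ is therefore a proper self-map of $\mathbb R^{2m}$. We show that its degree is positive.

Let $\lambda$ be generic. Choose $x_1,\dots,x_{2m}\in\mathscr S$ whose exponents at $\Phi\lambda$ are independent. Let $C$ be the matrix with rows $e_{\Phi\lambda}(x_j)$, and $C'$ the matrix with rows $e_\lambda(\varphi x_j)$. By (6.1), the map $\kappa\Phi\kappa^{-1}$ equals $C^{-1}C'$ near $\kappa(\lambda)$.

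We have
$$\langle\varphi x_i,\varphi x_j\rangle_\lambda=\varphi\big(\langle x_i,x_j\rangle_{\Phi\lambda}\big).$$
Apply $\ell$ and take Pfaffians. Both $\ell$ and $\ell\circ\varphi$ send $q$ to $1$, so the two forms (6.2) have the same Pfaffian. Hence $\det C'=\det C$.

Thus $\Phi$ has local degree $+1$ at every generic point. For generic $\lambda$, the fibre over $\Phi\lambda$ is nonempty and consists of generic points. It is compact and discrete, hence finite. So $\Phi$ has positive degree and is onto. ∎

#### The induced map on curves

**Proposition 7.5.** *There is a homeomorphism $h$ such that, for every curve $\alpha$, the element $\varphi(\alpha)$ is a polynomial of degree one in $h(\alpha)$ over $B$.*

*Proof.* Choose $\lambda$ with $\Phi\lambda=\alpha$. By (7.1), $\varphi(\mathscr S^\alpha)\subset\mathscr S^\lambda$. By Lemma 4.2(a) and (b), $\lambda$ is a multiple of a curve $\alpha'$. The map $\alpha\mapsto\alpha'$ is injective, because $\Phi\alpha'=t_\alpha\alpha$ for some $t_\alpha>0$.

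If $\alpha,\beta$ are distinct and disjoint, then $\mathscr S^{\alpha'}\cap\mathscr S^{\beta'}$ has dimension at least $D-2$. So $\alpha',\beta'$ are disjoint, by Lemma 4.2(c).

It follows that a pants decomposition $P\ni\alpha$ goes to a pants decomposition $P'$, and that
$$\varphi(\alpha)\in\bigcap_{\beta\in P}\mathscr S^{\beta'}=B[P'].$$
Using two pants decompositions which share only $\alpha$, we get $\varphi(\alpha)\in B[\alpha']$. Let $d_\alpha$ be its degree. Since $v_\lambda(\varphi\alpha)=i(\Phi\lambda,\alpha)$ is not identically zero in $\lambda$, we have $d_\alpha\ge1$.

In case (I), the same argument applies to $\varphi^{-1}$. So $d_\alpha=1$, and $\alpha\mapsto\alpha'$ is bijective. By (7.1),
$$i(\alpha',\gamma')=t_\alpha\,i(\alpha,\gamma).$$
By symmetry $t_\alpha=t_\gamma$ whenever $\alpha$ and $\gamma$ cross, so $t_\alpha$ is constant. Bijectivity forces this constant to be $1$. Theorem 2.2 now gives $h$.

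In case (E), for generic $\lambda$ we have
$$\langle\gamma,\alpha\rangle_{\Phi\lambda}=\langle\varphi\gamma,\varphi\alpha\rangle_\lambda=\langle\gamma',\alpha'\rangle_\lambda^{\,d_\alpha d_\gamma}.$$
Lemma 6.2 and Proposition 7.4 give
$$i(\alpha,\gamma)=d_\alpha d_\gamma\,i(\alpha',\gamma').$$
So the map preserves disjointness and pairs with the least positive intersection number. Theorem 2.2 gives $h$. A homeomorphism preserves all intersection numbers, so every $d_\alpha$ equals $1$. ∎

#### The coefficients

*Proof of Theorem 7.1.* Compose $\varphi$ with the isomorphism induced by $h^{-1}$. We may then assume that $\varphi:\mathscr S_q\to\mathscr S_{q''}$ satisfies $\varphi(\gamma)=a_\gamma\gamma+b_\gamma$ for every curve, with $a_\gamma,b_\gamma\in B$ and $a_\gamma\neq0$.

Every curve $\alpha$ belongs to a pair $\alpha,\beta$ as in (4.2). Apply $\varphi$ to both identities there. The coefficient of $\beta$ gives $b_\alpha=0$. The coefficients of $\gamma_\pm$ give
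$$s:=(q''/q)^e=\pm1,\qquad a_{\gamma_+}=a_{\gamma_-}=s\,a_\alpha a_\beta.$$
The same argument for the pair $\beta,\gamma_+$ gives $a_\alpha=s\,a_\beta a_{\gamma_+}$. Hence $a_\beta^2=1$.

This proves $\varphi(\gamma)=\pm\gamma$ for all curves, and the assertions about $q''$. For $e=2$, the remaining terms give
$$\varphi(\partial_1\partial_2+\partial_3\partial_4)=s\,a_{\gamma_+}(\partial_1\partial_2+\partial_3\partial_4). \tag{7.2}$$

It remains to treat the peripheral loops.

*Case $g=0$, $p\ge5$.* Take a four-holed sphere bounded by three peripheral loops $\delta_1,\delta_2,\delta_3$ and a curve $\eta$. Equation (7.2) for $\delta_1\eta+\delta_2\delta_3$ gives $\varphi(\delta_1)=\pm\delta_1$.

*Case $g\ge1$, $m\ge3$.* Take a two-holed torus bounded by a peripheral loop $\delta$ and a curve $\eta$, and cut it along a nonseparating curve $\beta$. Equation (7.2) for $\beta(\delta+\eta)$ gives $\varphi(\delta)=\pm\delta$.

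*Case $\mathfrak S_{1,2}$.* Cut along a nonseparating curve $\beta$. Equation (7.2) for $\beta(\delta_1+\delta_2)$ and for $\beta^2+\delta_1\delta_2$ shows that $\varphi$ fixes $\delta_1\delta_2$, and fixes $\delta_1+\delta_2$ up to sign. So it permutes $\delta_1,\delta_2$ up to sign. The hyperelliptic involution exchanges the punctures and fixes all curves, so we may compose with it if necessary.

*Case $\mathfrak S_{1,1}$.* Equation (4.3) gives $\varphi(\delta_1)=\delta_1$.

*Case $\mathfrak S_{0,4}$.* The three elements in (7.2) are fixed up to sign, and
$$(\delta_1\delta_2+\delta_3\delta_4)\pm(\delta_1\delta_3+\delta_2\delta_4)=(\delta_1\pm\delta_4)(\delta_2\pm\delta_3).$$
By injectivity and unique factorization, each $\varphi(\delta_j)$ is a linear form. By (4.3), $\varphi$ then fixes both $\prod\delta_j$ and $\sum\delta_j^2$, so it is a signed permutation of the $\delta_j$.

The permutation preserves the three pairings, so it lies in the Klein four-group. That group is realized by orientation-preserving homeomorphisms fixing all curves, and we compose with the appropriate one. ∎

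### 7.4 Consequences

Theorem 3 is case (E) of Theorem 7.1.

*Proof of Theorem 1.* The first assertion is case (I). If $\mathfrak S$ is closed, then $B=\mathbb C$.

If $q$ is not a root of unity, the center of $\mathscr S_q$ is $B$ [PS2], so $\mathscr S_q$ is not finite over its center. At a root of unity the skein algebra is finite over its center [FKL1]. Hence $q'$ is not a root of unity either, and $\varphi(B)=B$. ∎

To obtain the automorphism group we must identify the signs.

**Lemma 7.6.** *An automorphism of $\mathscr S_q$ which multiplies each loop $\gamma$ by a sign $a(\gamma)$ is given by a class in $H^1(\mathfrak S;\mathbb Z/2)$.*

*Proof.* Extend $a$ multiplicatively to disjoint unions of loops. If a basis element $z$ occurs in a product $xy$ of basis elements, then $a(z)=a(x)a(y)$.

The product of $a$ over the three boundary loops of any essential pair of pants is $1$. This follows from (7.2) with $s=1$, or from (4.3) on $\mathfrak S_{1,1}$.

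The pants of a decomposition $P$ generate all relations among the $\alpha_j$ and the peripheral loops in $H_1(\mathfrak S;\mathbb Z/2)$. After acting by a cohomology class, we may therefore assume that $a=1$ on these loops.

By (4.1), $a(t_j\mu)=a(\mu)$. So $a(\mu)$ depends only on $n(\mu)$. By Proposition 4.1, the product $\mu\nu$ contains a multicurve of degree $n(\mu)+n(\nu)$. Hence $a$ defines a character of $L$.

This character is trivial on each $2e_j$. That is clear if $e_j\in L$. Otherwise $\beta_j$ bounds a pair of pants with two loops that are peripheral or in $P$, so $a(\beta_j)=1$.

The character thus factors through $L/2\mathbb Z^m\subset(\mathbb Z/2)^m$. So there is a set $J$ of indices with
$$a(\mu)=(-1)^{\sum_{j\in J}i(\mu,\alpha_j)},$$
which is the action of a cohomology class. ∎

*Proof of Theorem 2.* By Theorem 1, every automorphism is geometric. If its homeomorphism reversed orientation, Theorem 7.1 would give $q^8=1$, and $q^4=1$ in positive genus. Both are excluded.

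By Lemma 7.6, the automorphism is a product of a mapping class and a cohomology class. Cohomology classes act faithfully by signs, while mapping classes permute the basis. The only nontrivial mapping classes fixing every loop, peripheral ones included, are the hyperelliptic involutions of $\mathfrak S_{1,1}$ and $\mathfrak S_{2,0}$ [FM]. This gives the stated semidirect product.

For the statement over $\mathbb Z[q^{\pm1}]$, embed this ring in $\mathbb C$ by choosing $q$ transcendental. ∎

**Corollary 7.7.** *Let $g\ge1$, and suppose that $\mathfrak S$ is closed or $q$ is not a root of unity. Then $\mathscr S_q\cong\mathscr S_{q'}$ if and only if $q'\in\{\pm q,\pm q^{-1}\}$.*

*Proof.* Necessity follows from Theorems 1 and 7.1. Conversely, an orientation-reversing homeomorphism replaces $q$ by $q^{-1}$, and a spin structure replaces $q$ by $-q$ [Ba]. ∎
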